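\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Pluricanonical divisors on Hwang--Keum surfaces]{Explicit pluricanonical
divisors on the rational surfaces of Hwang and Keum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Keum constructed three series of rational surfaces of Picard number
$1$ with cyclic singularities and ample canonical divisor. We give short proofs
of their theorems by writing down one pluricanonical divisor on each surface.
Its coefficients are found by counting multiplicities, and they decide ampleness
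without any discrepancy or determinant. We also identify one series with
Koll\'ar's examples by a computation in a single chart.
\end{abstract}

\maketitle

\section{Introduction}

On a rational surface $S$ of Picard number $1$ with quotient singularities, the
canonical divisor is anti-ample, numerically trivial or ample. The first two
cases belong to the theories of log del Pezzo and log Enriques surfaces.
Examples of the third kind were given by Koll\'ar (\cite{Kol}, Theorem 39 and
Example 43), as follows.

Fix integers $a_1,a_2,a_3,a_4\ge 2$, read their indices modulo $4$, and put
$$w_i=a_{i+1}a_{i+2}a_{i+3}-a_{i+2}a_{i+3}+a_{i+3}-1,\qquad d=a_1a_2a_3a_4-1,$$
so that
\begin{equation}\label{weights}
a_iw_i+w_{i+1}=d.
\end{equation}
Suppose that $w^*:=\gcd(w_1,w_2,w_3,w_4)$ equals $1$. The hypersurface
$$Y=(x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1=0)
\subset\PP(w_1,w_2,w_3,w_4)$$
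is quasi-smooth, hence normal. Koll\'ar's surface $X=X(a_1,a_2,a_3,a_4)$ is the
contraction of its two curves $C_1=(x_1=x_3=0)$ and $C_2=(x_2=x_4=0)$.

A \emph{rational $\QQ$-homology projective plane} is a normal projective
rational surface with the Betti numbers of $\PP^2$. Hwang and Keum \cite{HK}
built such surfaces from configurations of plane curves. Their main construction
is the following, where $2*k$ stands for $k$ consecutive entries $2$ in a
Hirzebruch--Jung continued fraction.

\begin{theorem}[\cite{HK}, Theorem 1.3]\label{two}
Let $a_1,a_2,a_3,a_4\ge2$ be any integers. Blowing up over four general lines of
$\PP^2$ and contracting two chains of rational curves, one obtains a rational
$\QQ$-homology projective plane $T=T(a_1,a_2,a_3,a_4)$ whose singularities are
two cyclic points of types
$$[2*(a_4-1),a_3,a_1,2*(a_2-1)],\qquad [2*(a_3-1),a_2,a_4,2*(a_1-1)].$$
The divisor $K_T$ is
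\begin{enumerate}
\item ample if all $a_i\ge3$ and some $a_i>3$,
\item numerically trivial if all $a_i=3$.
\end{enumerate}
\end{theorem}

They also found the singularities of $X$. Later Urz\'ua and Y\'a\~nez showed
that the surfaces $X$ occur among the surfaces $T$.

\begin{theorem}[\cite{HK}, Theorem 1.1; \cite{UY}, Theorem 1.2]\label{X}
If $w^*=1$, then $X(a_1,a_2,a_3,a_4)\cong T(a_1,a_2,a_3,a_4)$, and the two
singularities listed above are, in that order,
$$\frac1{s_1}(w_2,w_4),\quad\frac1{s_2}(w_1,w_3),\qquad
\text{where}\quad s_1=a_4w_4-w_3,\quad s_2=a_3w_3-w_2.$$
\end{theorem}

The other two series of Hwang and Keum have one and three singular points.

\begin{theorem}[\cite{HK}, Theorem 1.5]\label{one}
Let $b\ge2$ be an integer. Some rational $\QQ$-homology projective plane $S$ has
$$\frac1{27b^2-36b+4}(1,9b^2-9b+1)$$
as its only singularity, with $K_S$ numerically trivial for $b=2$ and ample for
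$b>2$.
\end{theorem}

\begin{theorem}[\cite{HK}, Theorem 1.6]\label{three}
Let $b\ge2$ be an integer. Some rational $\QQ$-homology projective plane $S$ has
exactly the singularities
$$A_1,\qquad\frac17(1,3),\qquad\frac1{3b^2-2b-2}(1,2b^2-b-1),$$
with $K_S$ anti-ample for $b<5$, numerically trivial for $b=5$ and ample for
$b>5$.
\end{theorem}

In this paper we reprove these four theorems. We keep the configurations of
\cite{HK}, and show that the three series satisfy, respectively,
\begin{equation}\label{identities}
4K_T\sim\sum_{i=1}^4(a_i-3)E_i,\qquad 2K_S\sim(b-2)E,\qquad 7K_S\sim(b-5)E
\end{equation}
for suitable curves $E_i$ and $E$. Every curve on a surface of Picard number $1$
is ample, so all the assertions on the canonical divisor can be read off from
\eqref{identities}.

The proofs in \cite{HK} express discrepancies through determinants of subchains
and use them to compute the degree of the canonical divisor on a $(-1)$-curve.
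For $T$, the resulting rational function of the $a_i$ is then factored and
estimated. Alexeev and Liu also treat $T$ through discrepancies in Theorem 8.2
of \cite{AL1}. In Theorem 4.2 of \cite{AL2} they use lattice indices to reduce
ampleness, for any surface of Picard number $1$ coming from four lines, to the
sign of a $5\times5$ determinant.

The idea behind \eqref{identities} is nevertheless due to Alexeev and Liu. In
the proof of Theorem 2.1 of \cite{AL1} they put weights on four lines to write
the canonical divisor as a combination of the uncontracted curves, and the first
identity in \eqref{identities} is what their formula gives for equal weights.
That theorem allows any Picard number, and its hypotheses include the positivity
of $K^2$ and of the degrees of $K$ on $(-1)$-curves, which they check through
discrepancies. Our observation is that, for the theorems above, one such
identity per series is all that is needed. We derive the three identities from
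one count of multiplicities (Lemma \ref{key}), which allows the tangencies and
the triple point of the last two configurations.

For Theorem \ref{X} we use the monomial map to the plane introduced in
\cite{Kol} and studied in \cite{UY}. We examine it only at general points of
curves. This replaces both the unprojection in \cite{HK} and the resolution of
the singular points of $Y$ in \cite{UY}.

These examples arose from the algebraic Montgomery--Yang problem (\cite{Kol},
Conjecture 30), a solution of which has recently been given by Jo, Park and Park
\cite{JPP}.

\medskip
The ground field is $\mathbb{C}$. Theorem numbers in \cite{AL1,AL2,HK,UY} refer
to the arXiv versions.

\section{Preliminaries}

A \emph{chain of type} $[n_1,\dots,n_l]$, with all $n_j\ge2$, is a sequence of
smooth rational curves of self-intersections $-n_1,\dots,-n_l$ in which
neighbours meet transversally at one point and other pairs are disjoint. The
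same symbol denotes the continued fraction $n_1-1/(n_2-1/(\cdots-1/n_l))$.

We use the following standard facts. Disjoint chains on a smooth projective
rational surface $Z$ can be contracted by a morphism $f:Z\to S$ onto a normal
projective surface (\cite{Ar}, Theorem 2.3). A chain whose continued fraction is
$n/q$ in lowest terms becomes a singularity $\frac1n(1,q)$ (\cite{BHPV}, III.5).
If the chains have $\rho(Z)-1$ components in all, then $S$ is a $\QQ$-factorial
rational $\QQ$-homology projective plane with $\rho(S)=1$. In that case every
nonzero effective divisor on $S$ is numerically a positive multiple of a
hyperplane section, hence ample.

Curves keep their names under strict transform and under $f$.

\begin{notation}\label{along}
Let $p$ be a smooth point of a curve $B$ on a smooth surface. To \emph{blow up
$p$ $n$ times along $B$} is to blow up $p$, then the point where $B$ meets the
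newest exceptional curve, and so on, using $n$ centres in all. The exceptional
curves, in order of creation, have the dual graph
$$\underset{F_1}{\overset{-2}\circ}-\cdots-
\underset{F_{n-1}}{\overset{-2}\circ}-\underset{F_n}{\overset{-1}\bullet}.$$
We call $F_1,\dots,F_{n-1}$ the \emph{tail} over $p$. For $n=1$ the tail is
empty and no $B$ need be specified. Over a point named $p_i$ we write $F_{i,j}$
for $F_j$.
\end{notation}

A curve $D$ which is smooth at $p$ passes through exactly the first $k$ centres,
where $k=\min\{n,(D\cdot B)_p\}$, and $k=n$ for $D=B$. So $D^2$ drops by $k$,
and afterwards $D$ meets $F_k$ transversally at one point and misses the other
$F_j$. The intersection number of two such curves drops by the number of centres
they share.

Now let $W$ be a smooth projective rational surface and $\Delta\sim-mK_W$ an
effective divisor. Let $Z$ be obtained by blowing up distinct points $p_i\in W$,
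each $n_i$ times along some curve. Let $E_i=F_{i,n_i}$, and let $\mu_i$ be the
sum of the multiplicities of the strict transforms of $\Delta$ at the $n_i$
centres over $p_i$.

\begin{lemma}\label{key}
If $f:Z\to S$ contracts all tails and all components of $\Delta$, then
$$mK_S\sim\sum_i(mn_i-\mu_i)E_i.$$
\end{lemma}

\begin{proof}
The exceptional curve of the $j$-th centre over $p_i$ has total transform
$F_{i,j}+\dots+F_{i,n_i}$ on $Z$. If $\mu_{i,j}$ is the multiplicity at that
centre and $\Delta_Z$ is the strict transform of $\Delta$, the blow-up formulas
give
\begin{equation}\label{blowup}
mK_Z+\Delta_Z\sim\sum_{i,j}(m-\mu_{i,j})(F_{i,j}+\dots+F_{i,n_i}).
\end{equation}
Apply $f_*$, which sends $K_Z$ to $K_S$ and kills $\Delta_Z$ and the tails.
\end{proof}

\section{Construction of the surfaces $T(a_1,a_2,a_3,a_4)$}\label{sec:T}

Take four lines $L_1,\dots,L_4\subset\PP^2$, no three concurrent. Let $Z$ be
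obtained by blowing up each point $p_i=L_{i-1}\cap L_i$ exactly $a_i$ times
along $L_i$.

The line $L_i$ passes through all $a_i$ centres over $p_i$ and through the first
centre over $p_{i+1}$. Hence $L_i^2=-a_i$ on $Z$. Among the other lines and the
tails, $L_i$ meets only $L_{i+2}$ and the first curve of the tail over
$p_{i+1}$. So the lines and the tails form two disjoint chains
$$(\text{tail over }p_4)-L_3-L_1-(\text{tail over }p_2),$$
$$(\text{tail over }p_3)-L_2-L_4-(\text{tail over }p_1)$$
of the required types. They have $\sum a_i=\rho(Z)-1$ components, so they
contract to a rational $\QQ$-homology projective plane $T$.

Apply Lemma \ref{key} to $\Delta=3(L_1+L_2+L_3+L_4)\sim-4K_{\PP^2}$. Its
multiplicities over $p_i$ are $6,3,\dots,3$, so $\mu_i=3a_i+3$ and
$$4K_T\sim\sum_{i=1}^4(a_i-3)E_i.$$
The right side is zero if all $a_i=3$. It is effective and nonzero, hence ample,
if all $a_i\ge3$ and some $a_i>3$. Theorem \ref{two} is proved.

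\begin{remark}
The same identity decides the cases in which some $a_i=2$. Let $H$ be the image
on $T$ of a general line. The total transform of $L_i$ gives
$H\sim a_iE_i+E_{i+1}$. The linear system \eqref{weights} has determinant
$d\ne0$, so the positive numbers $H\cdot E_i$ are proportional to the $w_i$.
Thus $K_T$ has the sign of $\frac14\sum(a_i-3)w_i=d-\sum w_i$. This recovers
Theorem 8.2(1) of \cite{AL1}.
\end{remark}

\section{Singularities of Koll\'ar's surfaces}

In this section $w^*=1$. Take the plane of Section \ref{sec:T} to be
$(y_1+y_2+y_3+y_4=0)\subset\PP^3$, with $L_i=(y_i=0)$, and put
$$U=\PP^2\setminus\textstyle\bigcup L_i=T\setminus\bigcup E_i.$$

\begin{proposition}\label{iso}
The formulas $y_i=x_i^{a_i}x_{i+1}$ define a birational morphism
$\varphi:Y\to T$ which contracts exactly $C_1$ and $C_2$. Hence $X\cong T$.
\end{proposition}

\begin{proof}
The exponent matrix of the $y_i$ has determinant $d$, so they generate a
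subgroup of index $d$ in the group of Laurent monomials in the $x_i$. It lies in
the subgroup of monomials of degree divisible by $d$, which also has index $d$
because $w^*=1$. So the two subgroups coincide. Taking degree $0$, we see that
the formulas identify the tori of $\PP(w_1,w_2,w_3,w_4)$ and $\PP^3$. Thus
$\varphi$ is a birational map identifying $Y\cap(x_1x_2x_3x_4\ne0)$ with $U$.

The rest of $Y$ consists of $C_1$, $C_2$ and the four irreducible curves
$$\Gamma_i=(x_i=x_{i+1}^{a_{i+1}}+x_{i+2}^{a_{i+2}-1}x_{i+3}=0).$$
We claim that $\varphi$ maps $\Gamma_i$ onto $E_i$. By symmetry let $i=1$. Start
from the coordinates $u=y_4/y_2$, $v=y_1/y_2$ at $p_1$. The last blow-up over
$p_1$ has a chart with coordinates $u$ and $t=v/u^{a_1}$, in which $E_1=(u=0)$.
On $Y$,
$$u=\frac{x_4^{a_4}x_1}{x_2^{a_2}x_3},\qquad
t=\frac{x_2(x_2^{a_2}x_3)^{a_1-1}}{x_4^{a_1a_4}}.$$
At a general point $(0:s:1:-s^{a_2})$ of $\Gamma_1$ both functions are regular,
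with $u=0$ and $t=\pm s^{1-a_2-a_1a_2(a_4-1)}$. The exponent is negative, so $t$
is not constant on $\Gamma_1$, and the claim follows.

Since $Y$ and $T$ are normal, $\varphi$ is then an isomorphism at the generic
point of $\Gamma_i$. So it matches the curves of $Y$ other than $C_1,C_2$
bijectively with all the curves of $T$. In particular $\varphi^{-1}$ contracts
no curve, and $\varphi$ is a morphism by Zariski's main theorem (\cite{Ha},
V.5.2). No curve of $T$ is left to be the image of $C_1$ or $C_2$, so these two
are contracted.
\end{proof}

We recall the toric description of $[n_1,\dots,n_l]$ (\cite{Fu}, 2.2 and 2.6).
Choose $v_0,\dots,v_{l+1}\in\ZZ^2$ with $v_{j-1}+v_{j+1}=n_jv_j$, such that two
consecutive vectors form a basis. The singularity is that of the cone spanned by
$v_0$ and $v_{l+1}$. It has type $\frac1s(\alpha,\beta)$ if
$\ZZ^2/\langle v_0,v_{l+1}\rangle$ has order $s$ and is generated by
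$(\alpha v_{l+1}+\beta v_0)/s$.

\begin{lemma}\label{type}
The singularity $[2*(a_4-1),a_3,a_1,2*(a_2-1)]$ is $\frac1{s_1}(w_2,w_4)$.
\end{lemma}

\begin{proof}
Attach $(1,0)$ to the entry $a_1$ and $(0,1)$ to the entry $a_3$. Along a run of
$2$'s the vectors are in arithmetic progression, so
$$v_{l+1}=(a_1a_2-a_2+1,\,-a_2),\qquad v_0=(-a_4,\,a_3a_4-a_4+1).$$
With $k=a_1a_2-a_2+1$ we have $w_4=a_3k-1$ and $w_3=a_4(k+a_2-1)-k$, whence
$$\det(v_{l+1},v_0)=k(a_3a_4-a_4+1)-a_2a_4=a_4w_4-w_3=s_1.$$
By \eqref{weights}, $s_1=d-w_1-w_3=a_2w_2-w_1$. So the first coordinate of
$w_2v_{l+1}+w_4v_0$ is
$$(a_1-1)(s_1+w_1)+w_2-(d-w_1)=(a_1-1)s_1.$$
Shifting indices by $2$, the second is $(a_3-1)s_1$. Hence
$(w_2v_{l+1}+w_4v_0)/s_1$ lies in $\ZZ^2$. A common divisor of $s_1,w_2,w_4$
divides $w_1=a_2w_2-s_1$ and $w_3=a_4w_4-s_1$, so it is $1$. Therefore this
vector has order $s_1$ modulo $\langle v_0,v_{l+1}\rangle$, and it generates the
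quotient.
\end{proof}

Lowering all indices by $1$ gives the second singularity. Theorem \ref{X} is
proved.

\section{A series with one cyclic singularity}

Let $C$ be the cubic
$$x^2y+y^2z+z^2x=3xyz,$$
a member of one of Beauville's pencils \cite{Be}. In the coordinates
$(1+s:1+t:1)$ it reads $s^2-st+t^2+s^2t=0$, so it is irreducible with a node at
$(1:1:1)$. Let $L_1,L_2,L_3$ be the lines $z=0$, $y=0$, $x=0$. Then $L_i$ cuts
out $2p_i+p_{i+1}$ on $C$, with indices modulo $3$, where
$$p_1=(0:1:0),\qquad p_2=(1:0:0),\qquad p_3=(0:0:1).$$

Blow up $p_1$ twice and $p_2,p_3$ three times each, always along $C$. The
resulting surface $W$ contains the cycle of nine curves
$$\Theta=F_{1,2}+L_1+F_{2,1}+F_{2,2}+L_2+F_{3,1}+F_{3,2}+L_3+F_{1,1},$$
listed in cyclic order. Here $A=F_{1,2}$ is a $(-1)$-curve and the other eight
are $(-2)$-curves. Moreover $C^2=1$, and $C$ meets $\Theta$ only at one point of
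$A$, transversally. The cubic has multiplicity $1$ at every centre. The triangle
has multiplicities $2,1,0$ at the first, second and third centres. So
\eqref{blowup} with $m=1$ gives
$$C\sim\Theta\sim-K_W.$$

Let $Z$ be obtained from $W$ by blowing up the node of $C$ once and the point
$P=A\cap F_{1,1}$ exactly $b-1$ times along $A$. On $Z$, the curves of
$C+\Theta$ and the tail over $P$ form the chain
$$\underset{C}{\overset{-3}\circ}-\underset{A}{\overset{-b}\circ}-
\overbrace{\underset{L_1}{\overset{-2}\circ}-\cdots-
\underset{L_3}{\overset{-2}\circ}}^{7}-\underset{F_{1,1}}{\overset{-3}\circ}-
\overbrace{\overset{-2}\circ-\cdots-\overset{-2}\circ}^{b-2}.$$
It has $b+8=\rho(Z)-1$ components, so it contracts to a rational $\QQ$-homology
projective plane $S$. Prefixing an entry $c$ turns a reduced fraction $n/q$ into
the reduced fraction $(cn-q)/n$. Hence
$$[3,2*(b-2)]=\frac{2b-1}{b-1},\qquad[2*7,3,2*(b-2)]=\frac{9b-1}{8b-1},$$
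$$[3,b,2*7,3,2*(b-2)]=\frac{27b^2-36b+4}{9b^2-9b+1}.$$

Apply Lemma \ref{key} to $Z\to W$ and $\Delta=C+\Theta\sim-2K_W$. We have
$(n,\mu)=(1,2)$ at the node and $(n,\mu)=(b-1,b)$ at $P$. Thus
$$2K_S\sim(b-2)E,$$
where $E$ is the last exceptional curve over $P$. Theorem \ref{one} is proved.

\section{A series with three cyclic singularities}

Let $C$ be the conic $y^2=xz$, and let $L_1,L_2,L_3$ be the lines $x=0$, $x=z$,
$z=0$ through $p_0=(0:1:0)$. The lines $L_1$ and $L_3$ touch $C$ at
$p_1=(0:0:1)$ and $p_3=(1:0:0)$. The line $L_2$ crosses $C$ at $p_2=(1:1:1)$ and
at $(1:-1:1)$. Put
$$\Delta=3L_1+5L_2+L_3+6C\sim-7K_{\PP^2},$$
and let $Z$ be obtained by the following blow-ups.
$$\begin{array}{c|c|c|l|c}
\text{point}&n_i&\text{along}&\text{multiplicities of }\Delta&7n_i-\mu_i\\ \hline
p_0&2&L_2&9,\ 5&0\\
p_1&3&L_1&9,\ 9,\ 3&0\\
p_2&b&C&11,\ 6,\dots,6&b-5\\
p_3&2&L_3&7,\ 7&0
\end{array}$$

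The curves $L_1,L_2,L_3,C$ pass through $4,3,3,b+4$ centres, respectively.
Together with the tails they form the three disjoint chains
$$\underset{F_{3,1}}{\overset{-2}\circ},\qquad
\underset{L_1}{\overset{-3}\circ}-\underset{F_{0,1}}{\overset{-2}\circ}-
\underset{L_3}{\overset{-2}\circ},\qquad
\underset{F_{1,1}}{\overset{-2}\circ}-\underset{F_{1,2}}{\overset{-2}\circ}-
\underset{C}{\overset{-b}\circ}-\underset{L_2}{\overset{-2}\circ}-
\underset{F_{2,1}}{\overset{-2}\circ}-\cdots-
\underset{F_{2,b-1}}{\overset{-2}\circ}.$$
These have $b+7=\rho(Z)-1$ components, so they contract to a rational
$\QQ$-homology projective plane $S$. Its singularities are as required, since
$$[3,2,2]=\frac73,\qquad[b,2*b]=\frac{b^2}{b+1},\qquad
[2,2,b,2*b]=\frac{3b^2-2b-2}{2b^2-b-1}.$$
By Lemma \ref{key} and the last column of the table,
$$7K_S\sim(b-5)E_2.$$
Theorem \ref{three} is proved.

\begin{thebibliography}{BHPV}

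\bibitem[AL1]{AL1} V. Alexeev and W. Liu, \emph{Open surfaces of small volume},
Algebr. Geom. \textbf{6} (2019); arXiv:1612.09116.

\bibitem[AL2]{AL2} V. Alexeev and W. Liu, \emph{Log surfaces of Picard rank one
from four lines in the plane}, Eur. J. Math. \textbf{5} (2019);
arXiv:1902.00102.

\bibitem[Ar]{Ar} M. Artin, \emph{Some numerical criteria for contractability of
curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
\emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Be]{Be} A. Beauville, \emph{Les familles stables de courbes elliptiques
sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris
\textbf{294} (1982), 657--660.

\bibitem[Fu]{Fu} W. Fulton, \emph{Introduction to toric varieties}, Ann. of
Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math.
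52, Springer, 1977.

\bibitem[HK]{HK} D. Hwang and J. Keum, \emph{Construction of singular rational
surfaces of Picard number one with ample canonical divisor}, Proc. Amer. Math.
Soc. \textbf{140} (2012); arXiv:1007.1936.

\bibitem[JPP]{JPP} W. Jo, J. Park and K. Park, \emph{The algebraic
Montgomery--Yang problem}, preprint (2026), arXiv:2607.06686.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Is there a topological
Bogomolov--Miyaoka--Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008),
203--236.

\bibitem[UY]{UY} G. Urz\'ua and J. I. Y\'a\~nez, \emph{Characterization of
Koll\'ar surfaces}, Algebra Number Theory \textbf{12} (2018), no.~5;
arXiv:1612.01960.

\end{thebibliography}

\end{document}
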